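\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Jp}{J_{\mathrm{prod}}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\newtheorem{ques}[tm]{Question}
\newtheorem{rem}[tm]{Remark}

\title{Symplectic Excision and Coisotropic Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D35; 53D45; 53D12}

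\begin{document}

\begin{abstract}
Which submanifolds can be excised from a complete symplectic manifold without destroying completeness? We prove that if $N\subset M$ is a properly embedded submanifold and both $M$ and $M\setminus N$ are geometrically bounded, then $N$ is coisotropic. Groman ruled out symplectic hypersurfaces under rationality and finiteness hypotheses on $M$. We make no assumption on the periods of the symplectic form, on the topology of $M$, or on the codimension of $N$. The result also holds for normalized completeness and for a still weaker notion. It answers two questions of Groman: no symplectic submanifold of positive codimension can be excised, and $\bC^2\setminus\{0\}$ is not normalized complete. Coisotropy is the only local obstruction, since the complement of an affine subspace of $\bR^{2n}$ is geometrically bounded exactly when the subspace is coisotropic. Whether a given coisotropic submanifold can be excised is a global matter, which can depend on arithmetic.
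\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a symplectic manifold and let $Z\subset M$ be closed. The complement $M\setminus Z$ always carries complete Riemannian metrics. It need not carry an almost complex structure which is complete in the sense needed for holomorphic curve theory, namely that curves of bounded area stay away from infinity. Some sets can be pushed infinitely far away by a good choice of almost complex structure, and others cannot. We show that for submanifolds the local dividing line is coisotropy.

\subsection{The results}

Throughout, almost complex structures are compatible with the symplectic form, and submanifolds have positive codimension and no boundary. An almost complex structure $J$ is \emph{geometrically bounded} if the metric $g_J=\omega(\cdot,J\cdot)$ is complete, has bounded sectional curvature, and has injectivity radius bounded away from zero \cite{Sikorav}. A symplectic manifold is geometrically bounded if it admits such a $J$.

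\begin{ques}\label{ques:main}
Let $M$ be geometrically bounded. For which properly embedded submanifolds $N$ is $M\setminus N$ geometrically bounded?
\end{ques}

Groman \cite[Theorem 1.2]{Groman} showed that $N$ cannot be a symplectic hypersurface, provided $\omega$ is rational and the spherical homology of $M$ is finitely generated. He asked whether there is an analogue in higher codimension \cite[Question 1.11]{Groman}. Our main result is the following.

\begin{tm}\label{tm:main}
Let $M$ be a geometrically bounded symplectic manifold and let $N\subset M$ be a properly embedded $C^1$ submanifold. If $M\setminus N$ is geometrically bounded, then $N$ is coisotropic.
\end{tm}

Thus a single point at which $T_pN$ is not coisotropic obstructs excision. In particular, we can drop the extra hypotheses from Groman's theorem and answer his question.

\begin{cor}\label{cor:symplectic}
Let $M$ be geometrically bounded and let $N\subset M$ be a nonempty properly embedded submanifold. If $N$ is symplectic, of any codimension, or if $\dim N<\frac12\dim M$, then $M\setminus N$ is not geometrically bounded.
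\end{cor}

For affine subspaces the answer to Question~\ref{ques:main} is complete.

\begin{cor}\label{cor:affine}
The complement of a proper affine subspace $V\subset\bR^{2n}$ is geometrically bounded if and only if $V$ is coisotropic.
\end{cor}

Every germ of a smooth coisotropic submanifold is equivalent to a linear one. So the conclusion of Theorem~\ref{tm:main} cannot be replaced by any stronger condition on the germs of $N$ at its points.

There is also a quantitative statement. Following \cite{Groman}, call $J$ \emph{$a$-bounded} if $g_J$ is complete, with sectional curvature at most $a^2$ and injectivity radius at least $1/a$.

\begin{tm}\label{tm:distance}
Let $M$ be geometrically bounded, and let $N\subset M$ be a properly embedded $C^1$ submanifold which is not coisotropic at $p\in N$. For all small $r>0$ there are compact sets $K_r\subset M\setminus N$, shrinking to $p$ as $r\to0$, such that
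\[
d_{g_J}(K_r,N)\le C\max\bigl(r,\,ar^2\bigr)
\]
for every $a>0$ and every $a$-bounded $J$ on $M$. The constant $C$ is universal.
\end{tm}

Finally, the obstruction applies to singular sets. From here on $\bF$ denotes either $\bQ$ or $\bF_2$.

\begin{tm}\label{tm:singular}
Let $Z\subset M$ be closed, and suppose that $M$ and $M\setminus Z$ are geometrically bounded. If $Z$ is contained in a symplectic hypersurface near a point $p\in Z$, then $p$ has a neighborhood $U$ for which the map
\[
H_*(U,U\setminus Z;\bF)\longrightarrow H_*(M,M\setminus Z;\bF)
\]
vanishes. In particular, if $M$ is K\"ahler, $Z$ cannot be a nonempty nowhere dense analytic subset.
\end{tm}

\begin{rem}
The proofs use one property of genus zero virtual fundamental classes of closed symplectic manifolds, stated as Theorem~\ref{tm:vfc}. The standard theory over $\bQ$ suffices when $N$ is orientable, and so for all symplectic submanifolds. For nonorientable $N$, and for the case $\bF=\bF_2$ of Theorem~\ref{tm:singular}, we rely on the integral theory in the preprint of Bai and Xu \cite{BX}.
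\end{rem}

\subsection{The holomorphic-curve mechanism}

The obstruction in \cite{Groman} comes from meridian discs with boundary on a small torus linking the hypersurface, and rationality serves to exclude bubbling. We keep the meridian discs. We also keep the idea, from \cite{GromanOpen,GV,Groman}, of implanting in $M$ a thick shell of a complete structure on $M\setminus N$, where it acts as a barrier. We make three changes.

First, if $N$ is not coisotropic at $p$, then $T_pN$ lies in a symplectic hyperplane. When $N$ has codimension $k>2$, one meridian disc of this hyperplane can be pushed off $N$. A $(k-2)$-parameter family of them cannot, provided we hold the discs fixed over the boundary of the parameter space.

Second, completeness only concerns the part of a curve outside a compact set, so we may perform surgery inside that set. We slit $M$ along a wall and close the meridian discs up to spheres, by a local form of the symplectic cut \cite{Lerman}. The resulting manifold has new, incomplete ends. But, much as in Gromov's proof of non-squeezing \cite{Gromov}, each sphere spends almost all its area in a standard ball. Too little is left for it to reach these ends.

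Third, we allow sphere bubbles and count virtually. Since the surgered manifold is incomplete, we reduce to the closed case by an embedding argument.

The conclusion resembles two known dichotomies. One is the contrast in Hofer geometry between coisotropic and non-coisotropic submanifolds \cite{LS,Gurel,Usher}. The other is the involutivity theorem for microsupports \cite{KS}. We use neither.

\subsection{Completeness}\label{subsec:completeness}

Groman introduced a weaker condition than geometric boundedness, called \emph{normalized completeness} \cite[Definition 1.14]{Groman}, which we recall in Section~\ref{subsec:confinement}. Our argument needs less than either.

By a \emph{curve} we mean a nonconstant $J$-holomorphic map from a compact connected nodal Riemann surface, possibly with boundary. For compact sets $K\subset K'\subset M$, a curve \emph{crosses} $(K,K')$ if it meets both $K$ and $M\setminus K'$ and its boundary lies in $K\cup(M\setminus K')$.

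\begin{df}\label{df:confining}
An almost complex structure $J$ is \emph{confining} if for every compact $K$ and every $E>0$ there is a compact $K'\supset K$ such that no curve of area at most $E$ crosses $(K,K')$. A symplectic manifold is \emph{complete} if it admits a confining almost complex structure.
\end{df}

This is modeled on the $J$-completeness of \cite[Definition 1.13]{Groman}. Geometrically bounded and normalized complete structures are confining; see Lemma~\ref{lm:confining}.

\begin{tm}\label{tm:complete}
Theorems~\ref{tm:main} and~\ref{tm:singular} and Corollary~\ref{cor:symplectic} hold with ``geometrically bounded'' replaced throughout by ``complete'', or by ``normalized complete''. In particular, $\bC^n\setminus\{0\}$ is not normalized complete for any $n\ge1$.
\end{tm}

The case $n=2$ answers \cite[Question 1.21]{Groman} in the negative.

\subsection{Flexibility and the limits of the theorem}

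Rays, and suitable families of rays, can be excised without changing the symplectomorphism type \cite{KT,Stratmann}. A ray in $\bR^4$ is not coisotropic, so it matters in Theorem~\ref{tm:main} that $N$ has no boundary. For instance, a ray can be excised from $\bR^4$, while by Corollary~\ref{cor:affine} a line cannot. A variant of the construction in \cite{KT} shows that the hypothesis on $M$ is also needed, even for symplectic hypersurfaces.

\begin{prop}\label{prop:halfplane}
Let $H=\{0\}\times\{\operatorname{Re}w\ge0\}\subset\bC^2$. Then $\bC^2\setminus H$ is symplectomorphic to $\bC^2$. Hence $N=H\setminus\partial H$ is a properly embedded symplectic hypersurface of $M=\bC^2\setminus\partial H$ whose complement is geometrically bounded.
\end{prop}

The converse of Theorem~\ref{tm:main} is false. Consider $\bR^2\times\bT^2$ with the form $\sum dp_i\wedge dq_i$ and the coisotropic hypersurface $\{p_2=\alpha p_1\}$. Its complement consists of two copies of
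\[
W_\alpha=\{p_2>\alpha p_1\}\times\bT^2 .
\]

\begin{prop}\label{prop:torus}
The manifold $W_\alpha$ is complete if and only if $\alpha$ is irrational. If $\alpha$ is badly approximable, for example $\alpha=\sqrt2$, then $W_\alpha$ is geometrically bounded.
\end{prop}

\begin{rem}
For quadratic irrational $\alpha$, the manifold $W_\alpha$ covers one of the torus bundle Liouville manifolds of Geiges and Mitsumatsu \cite{Geiges,Mitsumatsu}, and this suggested the example. It shows that \cite[Theorem 1.3]{Groman} needs an additional hypothesis. That theorem asserts that $U\times\bT^n$, for $U\subset\bR^n$ convex, is geometrically bounded only if $U=\bR^n$. Its proof takes the flux distance to $\partial U$ to be finite, but for a half-plane of irrational slope this distance is infinite. We make no use of that theorem.
\end{rem}

We do not characterize the coisotropic submanifolds that can be excised. Even the following case is left open.

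\begin{ques}
For which irrational $\alpha$ is $W_\alpha$ geometrically bounded?
\end{ques}

\section{Proofs}

\subsection{Energy confinement}\label{subsec:confinement}

We use \emph{Lelong's inequality}: a holomorphic curve passing through the center of a ball of radius $s$ in $\bC^n$, with no boundary in the ball, has area at least $\pi s^2$ in the ball. Its general form is the monotonicity inequality:
\begin{equation}\label{eq:mono}
\text{a curve through $x$ with no boundary in $B_{\rho(x)}(x)$ has area at least $c\rho(x)^2$ there.}
\end{equation}
If $J$ is $a$-bounded, \eqref{eq:mono} holds with a universal $c>0$ and any constant $\rho\le1/(2a)$; see \cite[Section 4.3]{Sikorav} and \cite[Section 2.1]{Groman}. For arbitrary $J$ it holds, for some constant $c>0$, with the isoperimetric scale $\rho_J\colon M\to(0,1]$, which is $1$-Lipschitz \cite[Lemma 3.4 and (3.2)]{Groman}. By definition, $J$ is normalized complete if $\rho_J^2g_J$ is complete. Closed balls of this metric are then compact \cite[Lemma 3.8]{Groman}. For a nodal curve, one applies \eqref{eq:mono} to a nonconstant component through $x$.

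\begin{lm}\label{lm:confining}
Geometrically bounded and normalized complete structures are confining.
\end{lm}

\begin{proof}
In both cases \eqref{eq:mono} holds for a $1$-Lipschitz function $\rho\le1$ such that closed balls of $\rho^2g_J$ are compact. Let $f$ be the distance from $K$ in this metric, and put $K'=\{f\le\ell\}$ with $\ell>4$. A curve crossing $(K,K')$ contains a point $x_t$ with $f(x_t)=t$ for each $t\in[2,\ell-2]$. Write $\rho_t=\rho(x_t)$. On the $g_J$-ball $B_{\rho_t}(x_t)$ we have $\rho\le2\rho_t$. Hence $f$ maps this ball into the interval $(t-2\rho_t^2,t+2\rho_t^2)\subset(0,\ell)$, and the curve has no boundary in the ball. Choose finitely many of these intervals which cover $[2,\ell-2]$, with no point in more than two of them. Summing \eqref{eq:mono} over the corresponding balls shows that the area is at least $c(\ell-4)/8$. Now take $\ell$ large.
\end{proof}

\subsection{Virtual classes}

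Cohomology means \v Cech (equivalently, sheaf) cohomology with coefficients in $\bF$. Let $X$ be a symplectic manifold with an almost complex structure. Denote by $\cM(X)$ the space of stable genus zero holomorphic maps to $X$ with two marked points, of area $\pi$ and Chern number $2$. Its virtual dimension is $d=\dim X+2$. An open subset $V\subset\cM(X)$ is \emph{regular} if it consists of embedded spheres whose linearized Cauchy--Riemann operators are surjective. It is then an oriented $d$-manifold.

We say that $\cM(X)$ \emph{has a virtual class} if there is a linear map
\[
\textstyle\int\colon H^d_c(\cM(X))\to\bF
\]
whose composition with $H^d_c(V)\to H^d_c(\cM(X))$ is evaluation on the fundamental class of $V$, for every regular $V$.

\begin{tm}[\cite{Pardon,AMS,HS} for $\bQ$, and \cite{BX} for $\bF_2$]\label{tm:vfc}
If $X$ is closed, then $\cM(X)$ has a virtual class.
\end{tm}

Here is how this reads in terms of global Kuranishi charts \cite{AMS,HS}. The space $\cM(X)$ is a finite disjoint union of the usual moduli spaces. Each is the zero set of a section of an oriented vector bundle over an oriented orbifold, and its \v Cech cohomology is the direct limit of the cohomologies of its neighborhoods. Over $\bQ$, the map $\int$ is given by the localized Euler class. Over $\bF_2$, one takes the chart to be normally complex and uses instead the integral cycle attached to the trivial isotropy group in \cite[Theorems 1.1 and 1.5, and Section 6]{BX}; see \cite[Section 2]{BPX} for a summary. Near a regular $V$ the orbifold is a manifold and the section cuts out $V$ transversally, so both constructions give the fundamental class there.

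Gromov--Witten theory for open targets appears in \cite{Lu,McLean,AMS}. The version we need follows formally from Theorem~\ref{tm:vfc} by a variant of Tischler's embedding argument \cite{Tischler}.

\begin{lm}\label{lm:embedding}
Let $X_0$ be a relatively compact open subset of a symplectic manifold $(X,\omega)$. For some small ball $B$ in some $\bC^m$, the product $X_0\times B$ is symplectomorphic to an open subset of a closed symplectic manifold.
\end{lm}

\begin{proof}
Let $X_1\subset X$ be a compact domain with smooth boundary containing $\overline{X_0}$ in its interior. Choose a smooth map $f_0$ from $X_1$ to a complex Grassmannian which pulls back the tautological bundle $\mathcal T$ to $TX_1$. Let $\omega_{\mathrm{Gr}}$ be a symplectic form on the Grassmannian. The class of $\omega-f_0^*\omega_{\mathrm{Gr}}$ is a positive linear combination of integral classes. So there are finitely many maps $f_i$ to complex projective spaces, with positive multiples $\omega_i$ of the Fubini--Study forms, such that
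\[
\omega-f_0^*\omega_{\mathrm{Gr}}-\sum_i f_i^*\omega_i=d\beta
\]
for some $1$-form $\beta$. Choose an embedding $x\colon X_1\to\bR^\ell$ and write $\beta=-\sum y_j\,dx_j$. Then $(x,y)$ embeds $X_1$ in $\bR^{2\ell}$, hence in a large torus, and pulls back the standard form to $d\beta$. The product of all these maps is a symplectic embedding $f$ of $X_1$ in a closed symplectic manifold $G$. Moreover, $f^*\mathcal T\cong TX_1$, where $\mathcal T$ is now pulled back to $G$.

Choose a complex vector bundle $F$ over $G$ such that $TG\oplus F$ is stably isomorphic to $\mathcal T$. If $\nu_f$ is the normal bundle of $f$, then $TX_1\oplus\nu_f\oplus f^*F$ is stably isomorphic to $TX_1$. Thus $\nu_f\oplus f^*F$ is stably trivial, and after adding a trivial summand to $F$ it is trivial. Minimal coupling with small fibers gives a symplectic form on $Y=\mathbb P(F\oplus\bC)$ for which the zero section is a symplectic copy of $G$ with normal bundle $F$; see \cite[Chapter 6]{MS}. So $X_1$ embeds symplectically in $Y$ with trivial normal bundle, and the symplectic neighborhood theorem finishes the proof.
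\end{proof}

\begin{prop}\label{prop:vfc}
Let $X$ be any symplectic manifold with an almost complex structure $J$, and let $X_0\subset X$ be open and relatively compact. Then $\cM(X_0)$ has a virtual class.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lm:embedding} to a slightly larger set and shrink $B$. Then $J\oplus i$ extends from $X_0\times B$ to a closed symplectic manifold $Y$. The maps with image in $X_0\times B$ form an open subset of $\cM(Y)$. Their $B$-components are constant, so this subset is $\cM(X_0)\times B$. If $V\subset\cM(X_0)$ is regular, so is $V\times B$. Let $\theta$ be the positive generator of $H^{2m}_c(B)$. Then $\gamma\mapsto\int_{\cM(Y)}\gamma\times\theta$ has the required property.
\end{proof}

\subsection{Curves that reach the excised set}

Let $\dim M=2n$. Write points of $\bC\times\bC^{n-1}$ as $(z,w)$, and let $\omega_0$ be the standard form. Given $R>0$, put
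\[
B_i=\{|w|<R+i\},\qquad P=\{|z|<1\}\times B_6,\qquad D=\{|z|\le\tfrac1{10}\}.
\]
When $n=1$, each $B_i$ is a point.

\begin{df}\label{df:box}
A \emph{test box of size $r$} for a closed set $Z\subset M$ consists of a number $R>0$, an embedding $\psi\colon P\to M$ with $\psi^*\omega=r^2\omega_0$, and a triangulable pair of compact sets $\partial\Delta\subset\Delta\subset\{|w|\le R\}$, such that
\begin{equation}\label{eq:box}
|z|<\tfrac1{10}\quad\text{and}\quad\dist(w,\partial\Delta)>2\qquad\text{for all }(z,w)\in\psi^{-1}(Z).
\end{equation}
We allow $\partial\Delta=\varnothing$. The box is \emph{essential} if $\psi_*([D]\times\kappa)\ne0$ in $H_{j+2}(M,M\setminus Z;\bF)$ for some $j$ and some $\kappa\in H_j(\Delta,\partial\Delta;\bF)$.
\end{df}

The theorems of the introduction all follow from the next statement.

\begin{prop}\label{prop:crossing}
Let $M$ be complete, and suppose that the closed set $Z\subset M$ has an essential test box of size $r$. There is a compact set $K\subset\psi(P)\setminus Z$ with the following property. For every almost complex structure $J$ on $M\setminus Z$ and every compact set $K'$ with $K\subset K'\subset M\setminus Z$, some $J$-holomorphic curve in $M\setminus Z$ of area at most $\pi r^2$ crosses $(K,K')$. In particular, $M\setminus Z$ is not complete.
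\end{prop}

\begin{proof}
Rescale $\omega$ so that $r=1$, and identify $P$ with its image. Fix a confining structure $J_M$ on $M$. Fix $\kappa$ as in Definition~\ref{df:box} and a class $\nu\in H^{j+2}(M,M\setminus Z)$ with
\begin{equation}\label{eq:essential}
\langle\nu,[D]\times\kappa\rangle\ne0 .
\end{equation}

\medskip
Step 1: \emph{Closing up the meridian discs.}
Let $S$ be the sphere of area $\pi$ obtained from $\{|z|\le1\}$ by collapsing the boundary to a point $\infty$. It has two Darboux charts: $z$ on $S\setminus\{\infty\}$, and
\[
\zeta=\sqrt{1-|z|^2}\;\bar z/|z|
\]
on $S\setminus\{0\}$. Put $s=\sqrt{1-|z|^2}=|\zeta|$, so that $P=\{s>0\}\times B_6$. Define the \emph{wall}
\[
\Pi=\{s=\tfrac12\}\times\overline{B_3}\subset P\setminus Z .
\]
Let $X$ be obtained by gluing $M\setminus\Pi$ to $S\times B_3$ along their common open subset $\{s>\frac12\}\times B_3$. If a sequence in this subset converges in $S\times B_3$ to a point outside the subset, then it converges in $M$ to a point of $\Pi$. Hence $X$ is Hausdorff, and it is a symplectic manifold. It is the disjoint union of $M\setminus\Pi$ and the \emph{cap} $\{s\le\frac12\}\times B_3$. The set $Z$ is closed in $X$, and by excision we may regard $\nu$ as a class in $H^{j+2}(X,X\setminus Z)$.

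We will twice use the following observation.
\begin{enumerate}
\item[$(*)$] Let $L\subset\Int L'$ be compact subsets of $M$ with $\Pi\subset\Int L$, and let $\mathcal N\subset M\setminus\Pi$ be a neighborhood of the shell $\overline{L'\setminus L}$. Any closed curve in $X$ that meets both the cap and $M\setminus L'$ contains a curve in $\mathcal N$ that crosses $(L,L')$.
\end{enumerate}
To see this, take a cutoff function supported in $\mathcal N$ and equal to $1$ near the shell, and restrict the curve to a generic superlevel set. The boundary then misses the shell. A path from the cap to $M\setminus L'$ must traverse the shell, so some component meets both $L$ and $M\setminus L'$.

\medskip
Step 2: \emph{The almost complex structures.}
Choose a complex structure $j_S$ on $S$ which is standard in the coordinate $\zeta$ on $\{|z|\ge\frac1{10}\}=\{|\zeta|^2\le\frac{99}{100}\}$, and put $\Jp=j_S\oplus i$. Define compact subsets of $P$ by
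\[
Q=\{s\ge\tfrac18\}\times\overline{B_5},\qquad
K_0=\bigl\{(z,w)\in Q \bigm| |z|\ge\tfrac1{10}\ \text{ or }\ \dist(w,\partial\Delta)\le2\bigr\}.
\]
The set $K_0$ contains a neighborhood of $\Pi$, and by \eqref{eq:box} it is disjoint from $Z$. Let $K\subset P\setminus Z$ be a compact neighborhood of $K_0$.

Now let $J$ and $K'$ be given. Enlarging $K'$ only strengthens the conclusion, so assume $K\subset\Int K'$. The compatible complex structures on a symplectic vector space form a contractible space. We can therefore choose a smooth family $J_\tau$, $\tau\in\bR$, on $M$ and a compact set $L\supset Q$ such that:
\begin{itemize}
\item $J_\tau=\Jp$ on $K_0$, and $J_\tau=J_M$ outside a compact subset of $\Int L$, for all $\tau$;
\item $J_\tau=\Jp$ on $Q$ for $\tau\le\frac14$;
\item $J_1=J$ on a neighborhood of $\overline{K'\setminus K}$ in $M\setminus Z$.
\end{itemize}
Extend each $J_\tau$ to $X$ by using $\Jp$ on the cap.

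\medskip
Step 3: \emph{A priori estimates.}
Let $u$ be a closed $J_\tau$-holomorphic curve in $X$ of area $\pi$ which passes through $(\infty,q)$ for some $q\in\Delta$. We claim:
\begin{enumerate}
\item[(a)] the image of $u$ lies in a compact subset of $X$ that is independent of $u$, $q$ and $\tau$;
\item[(b)] if $\tau=0$ or $q\in\partial\Delta$, then the image of $u$ is $S\times\{q\}$.
\end{enumerate}

For (a), first note that the ball $\{|\zeta|^2+|w-q|^2<\frac{99}{100}\}\subset S\times B_1$ carries the standard complex structure. By Lelong's inequality, $u$ has area at least $\frac{99}{100}\pi$ in $S\times B_1$.

Next, let $O=\{\frac14<s<\frac34\}\times B_4\subset P$, an open neighborhood of the wall, and put
\[
X^\circ=(M\setminus O)\cup(S\times\overline{B_2})\subset X .
\]
This set is closed in $X$, since $M\setminus O$ meets $S\times B_3$ in $\{s\ge\frac34\}\times B_3$. Each point of its frontier is of one of two kinds:
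\begin{enumerate}
\item[(i)] a point of $\partial O\subset M\setminus\Pi$ which is not in $\{s=\frac34\}\times B_2$;
\item[(ii)] a point of $\{s\le\frac34\}\times\partial B_2\subset S\times B_3$.
\end{enumerate}
Consider the ball of radius $\frac18$ about such a point in the coordinates $(\zeta,w)$. In case (i) it lies in $K_0\setminus\Pi$, and in case (ii) it lies in $\{s<\frac78\}\times B_3$. In both cases it is an open subset of $X$ on which $J_\tau$ is standard.

This ball is disjoint from $S\times B_1$. Indeed, either its center has $|w|\ge R+2$, or its center is of kind (i) with $s=\frac14$, in which case the ball lies in the part of $M\setminus\Pi$ that is not glued. If $u$ met the frontier of $X^\circ$, its area would therefore be at least
\[
\tfrac{99}{100}\pi+\tfrac1{64}\pi>\pi .
\]
Since $u$ is connected and passes through a point of $X^\circ$, it stays in $X^\circ$.

Finally, choose a compact neighborhood $L'$ of $L$ such that no $J_M$-holomorphic curve of area at most $\pi$ crosses $(L,L')$. By $(*)$, the curve $u$ does not meet $M\setminus L'$. So it lies in the compact set $(L'\setminus O)\cup(S\times\overline{B_2})$. This proves (a).

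For (b), let $B'$ be the ball $\{|w-q|<2\}$. In both cases $J_\tau=\Jp$ on $S\times B'$. Let $\Sigma'$ be a component of $u^{-1}(S\times B')$ whose image contains $(\infty,q)$. The map $w\circ u\colon\Sigma'\to B'$ is proper and holomorphic. If it were nonconstant, Lelong's inequality would give it area at least $4\pi$. So it is constant. Then $\Sigma'$ is open and closed in the domain of $u$, and (b) follows.

\medskip
Step 4: \emph{The count.}
Give $X\times\bC$ the product symplectic form and the almost complex structure $J_{\operatorname{Re}\lambda}\oplus i$, where $\lambda$ is the coordinate on $\bC$. A closed curve in $X\times\bC$ is a pair $(u,\lambda)$ in which $\lambda$ is constant and $u$ is $J_{\operatorname{Re}\lambda}$-holomorphic. Let $X_0\subset X$ be a relatively compact open set containing the compact set from (a), and put
\[
\cM=\cM\bigl(X_0\times\{|\lambda|<2\}\bigr).
\]
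By Proposition~\ref{prop:vfc}, $\cM$ has a virtual class, of dimension $2n+4$. Let $\ev_1,\ev_2\colon\cM\to X$ be the evaluation maps. Identify $\Delta$ with $\{\infty\}\times\Delta\subset X$, and set
\[
\cZ=\{\lambda\in[0,1],\ \ev_1\in\Delta,\ \ev_2\in Z\}\subset\cM,\qquad \cZ_\tau=\cZ\cap\{\lambda=\tau\}.
\]
By (a) and Gromov compactness, $\cZ$ is compact. By (b) and \eqref{eq:box}, it is contained in the open set $\cM'=\{\ev_1\notin\partial\Delta\}$. We show that $\cZ_1\ne\varnothing$.

Let $\mu\in H^{2n-j}(X\setminus\partial\Delta,X\setminus\Delta)$ be Poincar\'e dual to $\kappa$. For $\tau=0,1$, let $\theta_\tau\in H^2(\bC,\bC\setminus\{\tau\})$ be the orientation class. The class
\[
\lambda^*\theta_\tau\smile\ev_1^*\mu\smile\ev_2^*\nu
\]
has degree $2n+4$ and belongs to the cohomology of $\cM'$ with supports in the compact set $\cZ_\tau$. Let $\gamma_\tau\in H_c^{2n+4}(\cM)$ be its image. The classes $\theta_0$ and $\theta_1$ agree in $H^2(\bC,\bC\setminus[0,1])$. So the two products agree in the cohomology of $\cM'$ with supports in $\cZ$. As $\cZ$ is compact, it follows that $\gamma_0=\gamma_1$.

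To evaluate $\gamma_0$, let $V\subset\cM$ be the open set on which $|\lambda|<\frac14$, the image of $u$ lies in $S\times B_1$, the point $\ev_1$ has $s<\frac12$, and the point $\ev_2$ has $|z|<\frac1{10}$. By (b) and \eqref{eq:box}, $\cZ_0\subset V$. A map in $V$ is $\Jp$-holomorphic, so it has degree one onto a sphere $S\times\{q\}$. Its marked points have distinct images, so it has no constant component. It is therefore an embedding, and its normal bundle is holomorphically trivial. Thus $V$ is regular, and
\[
V=\bigl\{(\lambda,q,x_1,x_2)\bigr\}=\{|\lambda|<\tfrac14\}\times B_1\times\{s<\tfrac12\}\times\Int D,\qquad \ev_i=(x_i,q).
\]
On $V\cap\cM'$, the class $\lambda^*\theta_0\smile\ev_1^*\mu$ is dual, up to sign, to the locally finite cycle $\{0\}\times\kappa\times\{\infty\}\times\Int D$. The map $\ev_2$ carries this cycle to $\Int D\times\kappa$. Hence, by \eqref{eq:essential},
\[
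\textstyle\int\gamma_1=\int\gamma_0=\pm\langle\nu,[D]\times\kappa\rangle\ne0 .
\]
If $\cZ_1$ were empty, $\gamma_1$ would vanish. So $\cZ_1\ne\varnothing$.

\medskip
Step 5: \emph{Conclusion.}
An element of $\cZ_1$ is a closed $J_1$-holomorphic curve of area $\pi$ which meets the cap and also meets $Z\subset M\setminus K'$. Apply $(*)$ to $(K,K')$, with $\mathcal N\subset M\setminus Z$ so small that $J_1=J$ on $\mathcal N$. This gives the required $J$-holomorphic curve.
\end{proof}

\subsection{Proof of Theorems \ref{tm:main}, \ref{tm:distance}, \ref{tm:singular} and \ref{tm:complete}}

\begin{lm}\label{lm:box}
Let $N\subset M$ be a properly embedded $C^1$ submanifold which is not coisotropic at $p$. For all small $r>0$, the set $N$ has an essential test box of size $r$ over $\bF_2$, and over $\bQ$ if $N$ is orientable. These boxes shrink to $p$ as $r\to0$.
\end{lm}

\begin{proof}
Let $T=T_pN$, and let $k$ be its codimension. Since $T$ is not coisotropic, $T^\omega$ is not isotropic, so it contains a symplectic plane. Then $T$ lies in the symplectic complement of this plane. We can thus choose Darboux coordinates $(z,w)$ centered at $p$ in which $T\subset\{z=0\}=\bC^{n-1}$.

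Take $R=3$. Let $\Delta$ be the closed ball of radius $3$ in the Euclidean orthogonal complement of $T$ in $\bC^{n-1}$. It has dimension $k-2$, and we let $\partial\Delta$ be its boundary. Define $\psi(z,w)=(rz,rw)$. As $r\to0$, the submanifolds $\psi^{-1}(N)$ converge in $C^1$ to $T\cap P$. Hence, for small $r$, condition \eqref{eq:box} holds and the $k$-disc $\psi(D\times\Delta)$ meets $N$ only at $p$, transversally. The Thom class of $N$ then takes the value $\pm1$ on $\psi_*[D\times\Delta]$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{tm:main}, \ref{tm:singular} and~\ref{tm:complete}]
By Lemma~\ref{lm:confining}, it is enough to treat complete manifolds. Theorem~\ref{tm:main} follows from Lemma~\ref{lm:box} and Proposition~\ref{prop:crossing}. The submanifolds in Corollary~\ref{cor:symplectic}, which include a point of $\bC^n$, are nowhere coisotropic, so that corollary follows too.

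For Theorem~\ref{tm:singular}, choose a Darboux chart $\{|z|<2\varepsilon,\,|w|<2\varepsilon\}$ centered at $p$ in which the hypersurface is $\{z=0\}$ and $Z=\{0\}\times Z'$. Let $U=\{|z|<\varepsilon,\,|w|<\varepsilon\}$. By the K\"unneth formula, every homogeneous class in $H_*(U,U\setminus Z;\bF)$ is the product of a small disc about $z=0$ with a class $\kappa$ carried by a compact polyhedral pair $(\Delta,\partial\Delta)$ in $\{|w|<\varepsilon\}$, where $\partial\Delta\cap Z'=\varnothing$. Take $r$ with $6r<\varepsilon$ and $2r<\dist(\partial\Delta,Z')$. Rescaling the coordinates by $1/r$ gives a test box of size $r$, with $R=\varepsilon/r$. By Proposition~\ref{prop:crossing} this box is not essential. So the class vanishes in $H_*(M,M\setminus Z;\bF)$.

Now suppose that $M$ is K\"ahler and $Z$ is a nonempty nowhere dense analytic subset. Near a smooth point $p$, the set $Z$ lies in a complex, hence symplectic, hypersurface. An arbitrarily small transverse disc at $p$ has intersection number one with the fundamental cycle of the irreducible component through $p$. It is therefore nonzero in $H_*(M,M\setminus Z;\bQ)$, contradicting what we have just proved.
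\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:distance}]
Let $K_r$ be the set that Proposition~\ref{prop:crossing} provides for the box of Lemma~\ref{lm:box}. Let $J$ be $a$-bounded, and let $0<\ell<d_{g_J}(K_r,N)$. The closed $\ell$-neighborhood $K'$ of $K_r$ is a compact subset of $M\setminus N$. So some curve of area at most $\pi r^2$ crosses $(K_r,K')$. Put $\rho=\min(\ell/2,1/(2a))$. The curve has points at distances $\rho,3\rho,5\rho,\dots$ from $K_r$. These are the centers of $\lfloor\ell/(2\rho)\rfloor\ge\ell/(4\rho)$ disjoint balls of radius $\rho$ in which it has no boundary. By \eqref{eq:mono}, $\pi r^2\ge c\rho\ell/4$. Hence $\ell\le C\max(r,ar^2)$ for a universal $C$.
\end{proof}

\section{Examples}

\subsection{Proof of Corollary~\ref{cor:affine}}

Necessity follows from Theorem~\ref{tm:main}. If $V$ is coisotropic of codimension $k$, there are affine Darboux coordinates in which $V=\{q_1=\dots=q_k=0\}$. Then
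\[
\bR^{2n}\setminus V=T^*(\bR^k\setminus\{0\})\times\bR^{2n-2k}\cong T^*S^{k-1}\times\bR^{2n-2k+2}.
\]
Cotangent bundles of closed manifolds are geometrically bounded (see, e.g., \cite{CGK}), and so are products of geometrically bounded manifolds. \qed

\subsection{Proof of Proposition~\ref{prop:halfplane}}

Write $z=\sqrt{2\sigma}\,e^{i\vartheta}$ and $w=x+iy$. Put $\phi(\sigma,\xi)=\sigma e^{\xi}-e^{-\xi}$. Then $\phi_\xi>0$, and $\phi(\sigma,\cdot)$ maps $\bR$ onto $\bR$ if $\sigma>0$ and onto $(-\infty,0)$ if $\sigma=0$. Hence
\[
(z,\xi,\eta)\longmapsto\bigl(e^{-iy\phi_\sigma}z,\,x,\,y\bigr),\qquad x=\phi(\sigma,\xi),\quad y=\eta/\phi_\xi,
\]
is a smooth bijection from $\bC\times\bR^2$ to $\bC^2\setminus H$. Since $y\,dx=y\phi_\sigma\,d\sigma+\eta\,d\xi$, we have
\[
d\sigma\wedge d(\vartheta-y\phi_\sigma)+dx\wedge dy=d\sigma\wedge d\vartheta+d\xi\wedge d\eta .
\]
So this bijection is a symplectomorphism. \qed

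\subsection{Proof of Proposition~\ref{prop:torus}}

Suppose first that $\alpha$ is rational. A change of coordinates in $\mathrm{GL}_2(\bZ)$ identifies $W_\alpha$ with
\[
\{p_1>0\}\times\bT^2\cong(\bC\setminus\{0\})\times T^*S^1 .
\]
This is the complement of a symplectic hypersurface in $\bC\times T^*S^1$, so it is not complete by Theorem~\ref{tm:complete}. The corresponding statements for geometric boundedness and normalized completeness are already in \cite{Groman}.

Now let $\alpha$ be irrational, and fix a badly approximable number $\beta>\alpha$. Introduce coordinates $(u,v,x,y)$ by
\[
p_1=u+v,\qquad p_2=\alpha u+\beta v,\qquad x=q_1+\alpha q_2,\qquad y=q_1+\beta q_2 .
\]
Then $\omega=du\wedge dx+dv\wedge dy$ and $W_\alpha=\{v>0\}\times\bR^2/\Lambda$, where
\[
\Lambda=\{(m+\alpha k,\,m+\beta k)\mid m,k\in\bZ\}.
\]
For positive functions $f$ and $h$ of $v$, the metric
\[
g_{f,h}=f^{-2}du^2+f^2dx^2+h^{-2}dv^2+h^2dy^2
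\]
comes from a compatible almost complex structure.

\medskip
\emph{Completeness.} Let $A\subset\{v>0\}$ be a compact rectangle. Choose a constant $h>0$ smaller than $\min_Av$. The lattice $\Lambda$ is discrete and has no nonzero vector with $x=0$. So we can choose a constant $f$ so large that every nonzero vector of $\Lambda$ has $g_{f,h}$-length at least $1$. The closed $1$-neighborhood $A'$ of $A\times\bT^2$ in the flat metric $g_{f,h}$ is a compact subset of $W_\alpha$. A curve crossing $(A\times\bT^2,A')$ passes through a point at distance $\frac12$ from $A\times\bT^2$. The ball of radius $\frac12$ about this point is a standard ball contained in the shell $A'\setminus(A\times\bT^2)$. So the curve has area at least $\pi/4$ in the shell.

Repeat this construction for a rapidly growing sequence of rectangles exhausting $\{v>0\}$, so that the closed shells are disjoint. Choose $J$ to agree with the corresponding flat structure on each shell. A curve crossing $m$ shells has area at least $m\pi/4$, so $J$ is confining.

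\medskip
\emph{Geometric boundedness.} Suppose that $\alpha$ is badly approximable. For $k\ne0$, one of the numbers $|m+\alpha k|$ and $|m+\beta k|$ is at least $(\beta-\alpha)|k|/2$, and both are at least a positive constant times $1/|k|$. For $k=0$ their product is $m^2$. So there is $\delta>0$ such that
\[
|\lambda_x\lambda_y|\ge\delta\qquad\text{for all nonzero }(\lambda_x,\lambda_y)\in\Lambda .
\]
Take $f=1/v$ and $h=v$. On the universal cover $\{v>0\}\times\bR^2$, the metric $g_{f,h}$ is invariant under translations in $u,x,y$ and under the maps
\[
(u,v,x,y)\longmapsto(u/t,\,tv,\,tx,\,y/t),\qquad t>0 .
\]
It is therefore homogeneous, hence complete with bounded curvature and positive injectivity radius.

By these symmetries, the translation by $(\lambda_x,\lambda_y)$ moves a point $(u,v,x,y)$ exactly as far as the translation by $(\lambda_x/v,\,v\lambda_y)$ moves the point $(0,1,0,0)$. For a nonzero lattice vector, the latter translation has Euclidean length at least $\sqrt{2\delta}$. So the displacements of nontrivial deck transformations are bounded away from zero. The injectivity radius of $W_\alpha$ is then bounded away from zero as well. \qed

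\end{document}
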